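# Optimal Sample Sizes for Sparse and Low-rank Tensor Estimation via Cubic Sketchings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a symmetric third-order tensor with $K$ factors, each $s$-sparse in $\mathbb R^p$, from $n$ noisy Gaussian cubic sketchings. Let $L=s\log(ep/s)$. The main theorem of Hao, Zhang and Cheng requires incoherent factors and $n\gtrsim K^2L^{3/2}\log^4n$. We show that the minimax rate $\sigma^2KL/n$ is attained at the optimal sample size $n\asymp KL$, with no further assumption on the factors. For stable decompositions, a gradient method attains the same rate at the same sample size from a start of constant accuracy. For well-conditioned factors, $K=O(s)$ and bounded noise-to-signal ratio, we compute such a start in polynomial time. This takes $O(K^3L)$ observations for most weights and $O(K^2sL)$ observations for all weights. A low-degree lower bound matches the last figure in both $K$ and $s$, up to logarithms.

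## 1 Introduction

Cubic sketching is the regression model
$$y_i=\langle T^*,x_i^{\otimes3}\rangle+\epsilon_i,\quad i=1,\dots,n,\qquad T^*=\sum_{k=1}^K\eta_k\beta_k^{\otimes3}.\tag{1.1}$$
The $x_i$ are i.i.d. $N(0,I_p)$, and the $\beta_k$ are $s$-sparse unit vectors. The noise is i.i.d., centered, independent of the $x_i$, and has variance at most $\sigma^2$. The model describes three-way interaction effects, tensor compression, and two-layer networks with cubic activation. Throughout,
$$L=s\log(ep/s),\qquad \Gamma=\max_{k\ne l}|\beta_k^\top\beta_l|.$$

Hao, Zhang and Cheng [1] assume comparable weights, $K=O(s)$, $\Gamma\lesssim\min\{K^{-3/4},s^{-1/2}\}$ and
$$n\gtrsim K^2L^{3/2}\log^4n.\tag{1.2}$$
Their main theorem states that thresholded gradient descent, started within $O(1/K)$ of each factor, has squared Frobenius error $O(\sigma^2Ks\log p/n)$. The model has only $Ks$ parameters, so one would hope to replace (1.2) by $n\gtrsim KL$.

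We do so with a new two-stage procedure:

(i) screen the coordinates, decompose a $K\times K\times K$ compression of $T^*$, and lift its factors to $\mathbb R^p$;

(ii) refine the factors by gradient descent with winsorized residuals.

We also analyze an estimator that is not efficient but needs no conditions. Each row below attains the error $\sigma^2KL/n$. The middle rows take $K=O(s)$ and bounded noise-to-signal ratio.

| Result | Factors | Sample size | Polynomial time |
|---|---|---|---|
| Theorem 1, warm start | stable, e.g. $\Gamma\le1/(5\sqrt K)$ | $KL$ | yes |
| Theorem 3, most weights | well conditioned | $K^3L$ | yes |
| Theorem 3, all weights | well conditioned | $K^2sL$ | yes |
| Theorem 4 | arbitrary | $KL$ | no |

Theorem 5 shows that $KL$ observations are necessary. Theorem 6 shows that, for exceptional weights, low-degree methods need about $K^2s^2$ observations even when the factors are orthogonal. This conflicts with the further statement in [1] that an efficient initializer always succeeds under (1.2); see Remark 3. Our proofs use no result of [1].

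The exponent $3/2$ in (1.2) reflects the tails of products of three Gaussian variables. We remove it by winsorizing, and we control the gradient uniformly over the iterates. To keep the dependence on $K$ linear, we treat the first Hermite component of the response as a free parameter and freeze the Jacobian at the starting point.

Several later works treat related models. Without sparsity or noise, Kızıldağ [2] proved identifiability from $O(Kp)$ sketchings. Chen and Meka [3] and Damian, Lee and Bruna [4] learn dense multi-index models of fixed rank by transforming the response. Vural and Erdogdu [5] treat sparse multi-index models, with a sample size quadratic in the sparsity. We know of no earlier polynomial-time guarantee for (1.1) with $K\ge2$ that is linear in $s$.

We borrow several tools. Gradient truncation comes from phase retrieval [6, 7], thresholding at an enlarged sparsity level from [8], and diagonal screening from [9]. Compression to a $K$-dimensional tensor appears in [10], and whitening and random slices in [11, 12]. Theorem 4 adapts the median-of-means argument of Depersin [13]. The low-degree method is surveyed in [14], and quadratic barriers for sparse phase retrieval appear in [15, 16].

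Section 2 fixes notation, Section 3 describes the estimators, and Section 4 states the results. Section 5 lists what remains open. The proofs are in the appendices.

## 2 Preliminary

We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix or tensor. The entrywise product is $*$. For a symmetric tensor, $A(u)$ is the matrix $A(u,\cdot,\cdot)$. A subscript $S\subseteq[p]$ sets the rows outside $S$ to zero. Put
$$\|w\|_{(d)}=\max_{|S|\le d}\|w_S\|,\qquad [t]_\tau=\max\{-\tau,\min\{t,\tau\}\}.$$
Sample and population means are denoted by $P_n$ and $P$. Constants $c,C$ may change from line to line. They may depend on the parameter $\kappa$ of Section 4.1, but never on $n,p,s,K,\sigma$.

Let $b_k^*=\eta_k^{1/3}\beta_k$ be the columns of $B^*$. For $B\in\mathbb R^{p\times K}$ let $T(B)=\sum_kb_k^{\otimes3}$, and let $J_B$ be the derivative of this map. The Hermite tensors are $\mathcal S_2(x)=xx^\top-I$ and
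$$\mathcal S_3(x)_{ijk}=x_ix_jx_k-\delta_{ij}x_k-\delta_{ik}x_j-\delta_{jk}x_i .$$
The regression function is
$$f^*(x)=\langle T^*,\mathcal S_3(x)\rangle+3v^\top x,\qquad v=\sum_k\eta_k\beta_k .$$
Hermite tensors of different orders are uncorrelated. For symmetric $A,A'$ we have $\mathbb E\langle A,\mathcal S_3\rangle\langle A',\mathcal S_3\rangle=6\langle A,A'\rangle$. A Gaussian polynomial of degree $d$ satisfies $\|f\|_{L^q}\le(q-1)^{d/2}\|f\|_{L^2}$ for $q\ge2$ [17].

The operator $\mathcal H_d$ keeps the $d$ entries of largest magnitude. If $b$ is $s$-sparse and $d>s$, then
$$\|\mathcal H_d(w)-b\|\le\big(1+\sqrt{s/(d-s)}\big)\|w-b\|_{(d+s)}.\tag{2.1}$$
Indeed, let $S$ be the support of $b$ and $S'$ the retained set. Then $\mathcal H_d(w)-b=(w-b)_{S\cup S'}-w_{S\setminus S'}$ and $\|w_{S\setminus S'}\|^2\le\frac s{d-s}\|(w-b)_{S'\setminus S}\|^2$.

We use two facts about VC classes.

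**(V1)** Consider sets defined by a fixed Boolean combination of $O(1)$ inequalities, each polynomial of degree $O(1)$ in a parameter. If the parameter ranges over $e^{O(KL)}$ subspaces of dimension $O(KL)$, the VC dimension is $O(KL)$.

This follows from Warren's bound [18]: $m\ge k$ polynomials of degree at most $d$ in $k$ variables have at most $(8edm/k)^k$ sign patterns. Shattering $V\ge CKL$ points therefore requires $2^V\le(CV/KL)^{CKL}$. Since $\binom ps\le e^L$, (V1) covers parameters made of $O(K)$ vectors that are each $s$-sparse.

**(V2)** (Li, Long and Srinivasan [19].) Let a class have VC dimension at most $V$. Let $0<\nu\le1$, $t\ge1$ and $Q=V\log(e/\nu)+t\le c\nu n$. With probability at least $1-e^{-t}$, every set $E$ in the class with $P(E)\le\nu$ satisfies $|P_n(E)-P(E)|\le C\sqrt{\nu Q/n}$.

## 3 Symmetric Tensor Estimation via Cubic Sketchings

### 3.1 Initialization

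Put $\Lambda=K+\sigma^2$. For a scalar $Y$ and an array $Z$, define the clipped mean
$$\hat E_{a,Q}(Y;Z)=P_n\big([Y]_{a(n/Q)^{1/4}}\,Z\big).$$
Each of the five estimates $\tilde v,\tilde h,\tilde M,\hat{\mathcal C},(\tilde b_k)_k$ below uses its own fifth of the sample.

**Step 1: Screening.** Compute
$$\tilde v=\tfrac13\hat E_{\sqrt\Lambda,L}(y;x),\qquad \bar y=y-3\mathcal H_{2Ks}(\tilde v)^\top x,\qquad \tilde h=\hat E_{\Lambda,L}\big(\bar y^2;\operatorname{diag}\mathcal S_2(x)\big).$$
Let $S$ collect the indices of the $2Ks$ largest $|\tilde v_j|$ and the $4Ks$ largest $|\tilde h_j|$. If $n\ge C\Lambda^2p$, take $S=[p]$ instead.

**Step 2: Compression.** Let $U\in\mathbb R^{p\times K}$ hold the leading eigenvectors of $\tilde M=\hat E_{\Lambda,|S|+L}(\bar y^2;\mathcal S_2(x)_{S\times S})$. With $Q=K+L$, compute
$$\hat{\mathcal C}=\tfrac16\hat E_{\sqrt\Lambda,Q}\Big(y;\ \mathcal S_3(U^\top x)\,\mathbf 1\{\|U^\top x\|\le(n/Q)^{1/4}\}\Big).$$
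The algorithm of Lemma 4 turns $\hat{\mathcal C}$ into a factor matrix $\hat A\in\mathbb R^{K\times K}$.

**Step 3: Lifting.** Let $w_k$ be the columns of $W=U\hat A^{-\top}$. Output $b_k^0=\mathcal H_{2s}(\tilde b_k)$, where
$$\tilde b_k=\tfrac16\hat E_{\sqrt\Lambda,Q}\big(y\{(w_k^\top x)^2-\|w_k\|^2\};\,x\big)-\tfrac13\hat E_{\sqrt\Lambda,Q}(y;\,w_k^\top x)\,w_k .$$

### 3.2 Winsorized Gradient Descent

For $\theta=(B,u)$ put
$$f_\theta(x)=\langle T(B),\mathcal S_3(x)\rangle+u^\top x,\qquad R_\theta=y-f_\theta(x).$$
The true parameter is $(B^*,u^*)$ with $u^*=3v$. The gradient of $f_\theta$ at $B=B^0$ is $\Phi(x)=(\phi_1,\dots,\phi_K,x)$, where
$$\phi_k=3\{(x^\top b_k^0)^2-\|b_k^0\|^2\}x-6(x^\top b_k^0)b_k^0 .$$
Let $\tau$ be the $\lceil\alpha n\rceil$-th largest sample value of $|R_\theta|$, and define
$$g(\theta)=(g_1,\dots,g_K,g_u)=P_n\big([R_\theta]_\tau\Phi\big).$$

**Step 4: Fitting the linear part.** Start from $(B^0,0)$ and repeat $u\leftarrow\mathcal H_{Kd}(u+g_u)$ for $C\log(2K)$ rounds.

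**Step 5: Joint updates.** Repeat the simultaneous updates
$$b_k\leftarrow\mathcal H_d(b_k+\mu g_k),\qquad u\leftarrow\mathcal H_{Kd}(u+g_u).$$
Discard any update that would give $\|B-B^0\|_F>4r$. Let $B^t$ be the result of $t$ rounds.

Here $\alpha,\mu,r$ and $d/s$ are constants. One round costs $O(npK)$ operations, and this stage does not use $\sigma$.

### 3.3 A Median-of-Means Estimator

Let $\mathcal F$ be the set of all $T(B)$ whose $K$ columns $b_k$ are $s$-sparse. For a tensor $A$ write $f_A(x)=\langle A,x^{\otimes3}\rangle$. Form an odd number $m\asymp KL$ of blocks of $\lfloor n/m\rfloor$ observations. Let $W_j(T,A)$ be the mean of $(y-f_T)f_A$ over block $j$, and put
$$\Psi(T)=\sup_{0\ne A\in\mathcal F-\mathcal F}\ \operatorname{median}_jW_j(T,A)\big/\|f_A\|_{L^2}.$$
Let $\hat T_{\rm med}$ be a limit point of a minimizing sequence of $\Psi$ in $\mathcal F$.

## 4 Theoretical Analysis

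### 4.1 Assumptions

We scale the response so that the weights are of order one. The constant $\kappa\ge1$ below is known.

**Condition 1 (Stable decomposition).** $\max_k\|b_k^*\|\le\kappa$, and $\kappa^{-1}\|H\|_F\le\|J_{B^*}H\|_F\le\kappa\|H\|_F$ for all $H\in\mathbb R^{p\times K}$.

**Condition 2 (Well-conditioned factors).** $B^*$ has rank $K$, and its singular values lie in $[\kappa^{-1},\kappa]$.

**Remark 1.** Condition 1 holds if the weights lie in $[1,R]$ and $\Gamma\le1/(5\sqrt K)$, with $\kappa$ depending only on $R$. It is therefore weaker than the assumptions of [1]. It also follows from Condition 2 after changing $\kappa$. Both claims are checked in Appendix B.1. Condition 2 allows $\Gamma$ to be of constant order, and the assumptions of [1] imply it when $K\le\sqrt s/2$.

The cost of initialization depends on how much the factors cancel in $v=\sum_k\eta_k\beta_k$. Under Condition 2, define
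$$\rho=\min\big\{\|v_S\|_{(s)}:\ S\subseteq[p],\ \|B^*_S\|\ge1/(2\kappa)\big\}.$$
We allow $\rho=0$, and the algorithm does not need to know $\rho$.

### 4.2 Main Theoretical Results

**Theorem 1 (Statistical and Optimization Errors).** *Assume Condition 1. There are constants $\alpha,\mu,r,\gamma,C$ and $d/s$, depending only on $\kappa$, with the following property. Let $B^0$ be independent of the sample, have $2s$-sparse columns, and satisfy $\|B^0-B^*\|_F\le r$. If $n\ge CKL$, then with probability at least $1-e^{-L}-e^{-n^{1/3}}$, for all $t\ge0$,*
$$\|B^t-B^*\|_F+\|T(B^t)-T^*\|_F\le C(1-\gamma)^t+C\sigma\sqrt{KL/n}.$$

**Remark 2.** Compared with [1, Theorem 1], the sample size falls from (1.2) to $KL$, and $\log p$ in the rate becomes $\log(ep/s)$. The starting radius is larger by a factor of order $\sqrt K$. The contraction factor is a constant, whereas it is $1-O(K^{-5})$ in [1]. The noise needs only a finite variance, of any size. The independence of $B^0$ is arranged by splitting the sample.

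**Theorem 2 (Initialization Error).** *Assume Condition 2 and $\mathbb E\epsilon^{16}\le\sigma^{16}$. Fix $r>0$ and suppose*
$$n\ge C_{\kappa,r}\Big(\Lambda^2K(K+L)+\min\big\{\Lambda L/\rho^2,\ \Lambda^2sL,\ \Lambda^2p\big\}\Big).\tag{4.1}$$
*With probability at least $1-e^{-L}$, Steps 1–3 give $\|B^0-B^*\|_F\le r$ after relabeling the columns. For fixed $\kappa$ and $r$, they run in time polynomial in $n,p,K$.*

Running the two stages on separate halves of the sample gives the complete procedure.

**Theorem 3 (Upper Bound in Polynomial Time).** *Under the hypotheses of Theorem 2 with $r$ a small constant, with probability at least $1-2e^{-L}-e^{-cn^{1/3}}$,*
$$\|T(B^t)-T^*\|_F^2\le Ce^{-ct}+C\sigma^2KL/n\qquad\text{for all }t\ge0.$$
*If $K=O(s)$ and $\sigma^2=O(K)$, each of the following implies (4.1).*

*(a) $n\ge CK^2sL$.*

*(b) $n\ge CK^3L$, and no row of $B^*$ has entries of both signs. This covers disjoint supports and nonnegative factors.*

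*(c) $n\ge CK^3L/\delta^2$ with $0<\delta<1$, and $\eta\in[1,2]^K$ lies outside an exceptional set of volume at most $\delta$. Here $\beta_1,\dots,\beta_K$ are any well-conditioned sparse directions, and the exceptional set depends only on them.*

For bounded $K$, parts (b) and (c) give the sample size $s\log(ep/s)$ in polynomial time. Without a limit on computation, no condition is needed.

**Theorem 4 (Upper Bound without Conditions).** *There is an absolute constant $C$ such that, for every $T^*\in\mathcal F$ and $n\ge CKL$, with probability at least $1-e^{-KL}$,*
$$\|\hat T_{\rm med}-T^*\|_F^2\le C\sigma^2KL/n .$$

**Theorem 5 (Statistical Lower Bound).** *Let $p\ge K^2s$, $KL\ge C$ and $\epsilon\sim N(0,\sigma^2)$ with $\sigma>0$. For every estimator there is a $T^*\in\mathcal F$, with equal weights and disjoint supports, such that with probability at least $1/2$,*
$$\|\hat T-T^*\|_F^2\ge c\sigma^2\big(e^{cKL/n}-1\big).$$

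Thus the rate $\sigma^2KL/n$ is optimal, and no estimator attains it when $n=o(KL)$. The last theorem addresses the gap between Theorems 3 and 4.

**Theorem 6 (Computational Lower Bound).** *Let $2\le K\le s$, $p\ge K^2s^2$, $\vartheta\in[0,1]$ and $\epsilon\sim N(0,K)$. There is a prior on tensors with orthonormal $s$-sparse directions, weights in $[1,2]$, and $\rho\ge c\vartheta$ (for $\kappa=2$), with the following properties. Let $\mathbb P_1$ be the law of the data. Let $\mathbb P_0$ be their law after coordinates $2,\dots,p$ of every $x_i$ are independently resampled.*

*(a) Let $F$ be a polynomial of degree at most $D$ in those coordinates, whose coefficients are arbitrary square-integrable functions of $(y_i,x_{i1})_{i\le n}$. If $1\le D\le c\sqrt s$ and*
$$n\le cD^{-6}\min\{Ks/\vartheta^2,\ K^2s^2\},$$
*then $(\mathbb E_1F-\mathbb E_0F)^2\le2K^2s^2p^{-1}\operatorname{Var}_0F$.*

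*(b) Any estimate with $\|\hat T-T^*\|_F\le\|T^*\|_F/4$, together with $O(1)$ further observations, efficiently distinguishes $\mathbb P_1$ from $\mathbb P_0$ with error at most $0.01$.*

For $p\gg K^2s^2$, this is the standard low-degree evidence that no polynomial-time estimator exists at such sample sizes [14]. For every $\vartheta\le1/K$ and polylogarithmic $D$, it matches (4.1) on the class $\{\rho\ge c\vartheta\}$ up to logarithms. The case $\vartheta=0$ matches Theorem 3(a).

**Remark 3 (The initializer of [1]).** The tensors in Theorem 6 satisfy the structural and noise conditions of [1]. The obstruction is already visible for $K=2$. Take unit weights and $\beta_{1,2}=(e_1\pm b)/\sqrt2$, where $b\perp e_1$ is a sparse unit vector. Then
$$y=\{x_1^3+3x_1(b^\top x)^2\}/\sqrt2+\epsilon .$$
These data can be simulated from noiseless phase retrieval data $(x,(b^\top x)^2)$. Theorems 2 and 3 of [1] would therefore solve sparse phase retrieval efficiently from about $s^{3/2}$ observations, below the conjectured barrier $s^2$. They rest on a sparse decomposition lemma whose proof is omitted there. Unless the low-degree prediction fails for this model, they cannot hold as stated.

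### 4.3 Key Lemmas

Let $\Theta_d$ be the set of $(B,u)$ with $d$-sparse columns $b_k$ and $Kd$-sparse $u$. Define
$$\|g\|_\star^2=\sum_k\|g_k\|_{(2d)}^2+\|g_u\|_{(2Kd)}^2,\qquad \bar g(\theta)=\mathbb E[(f^*-f_\theta)\Phi],\qquad \delta_\theta=\|f^*-f_\theta\|_{L^2}.$$

**Lemma 1 (Uniform gradient bound).** *Let $B^0$ be fixed, with $\|J_{B^0}\|\le2\kappa$ and $\max_k\|b_k^0\|\le2\kappa$. Let $0<\alpha<1/2$ and $n\ge C\alpha^{-2}KL$. With probability at least $1-e^{-L}-e^{-n^{1/3}}$, every $\theta\in\Theta_d$ satisfies*
$$\|g(\theta)-\bar g(\theta)\|_\star\le C\sqrt\alpha\,\delta_\theta+C\alpha^{-1/2}(\sigma+\delta_\theta)\sqrt{KL/n}.$$
*Here $C$ depends only on $\kappa$ and $d/s$.*

**Lemma 2 (Clipped means).** *Let $1\le Q\le n$ and $\|Y\|_{L^8}=O(a)$. Consider $e^{O(Q)}$ variables $Z$, each with $\|Z\|_{L^8}=O(1)$ and $\|Z\|_{L^q}=O(q(n/Q)^{1/4})$ uniformly in $q\ge1$. With probability at least $1-e^{-Q}/100$, all of them satisfy $|\hat E_{a,Q}(Y;Z)-\mathbb EYZ|\le Ca\sqrt{Q/n}$.*

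**Lemma 3 (Rows of sparse factors).** *Let $\omega_j$ be the norm of row $j$ of $B^*$. For every $S\subseteq[p]$,*
$$\|B_S^*\|^2\le\max_k\sum_{j\in S\cap\operatorname{supp}b_k^*}\omega_j^2 .$$
*Moreover, if $S_t=\{j:|v_j|<t\omega_j\}$ satisfies $\|B^*_{S_t}\|\le1/(4\kappa)$, then $\rho\ge t/(4\kappa)$.*

**Lemma 4 (Decomposition of the compressed tensor).** *Let $A\in\mathbb R^{K\times K}$ have singular values in $[1/(4\kappa),\kappa]$. Let $\hat{\mathcal C}$ be symmetric, with $\|\hat{\mathcal C}-T(A)\|\le\varepsilon/K$ and $\varepsilon\le c$. A randomized algorithm running in time $(2K)^CL$ finds, with probability at least $1-e^{-L}/2$, a matrix $\hat A$ with $\|\hat A-A\|_F\le C\varepsilon$ after relabeling.*

## 5 Discussions

Theorems 4 and 5 determine the sample size at which the minimax rate becomes attainable. Theorem 1 shows that refinement needs no more observations, so for stable decompositions any computational gap comes from initialization.

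Three questions remain. First, when $\rho\gg1/K$ we do not know whether the term $K^3L$ is necessary for efficient methods. Second, our initializer does not cover incoherent factors that are nearly linearly dependent, and we make no optimality claim for it when $\sigma^2\gg K$. Third, Theorem 6 concerns low-degree polynomials and is not a lower bound for all efficient algorithms.

## A Proofs of the Key Lemmas

### A.1 Proof of Lemma 1

Put $N=n/(KL)$. Let $\xi=(H,w)$ range over $\Theta_{2d}$ with $\|H\|_F^2+\|w\|^2\le1$, so that $\|g\|_\star=\sup_\xi\langle g,\xi\rangle$. The polynomial
$$\ell_\xi=\langle\Phi,\xi\rangle=\langle J_{B^0}H,\mathcal S_3\rangle+w^\top x$$
has $\|\ell_\xi\|_{L^4}\le C$. Every class of sets used below has VC dimension $O(KL)$ by (V1).

*The winsorizing level.* By (V2), the empirical and true probabilities of all sets $\{|R_\theta|>t\}$ and $\{|R_\theta|\ge t\}$ differ by at most $\alpha/2$. Hence $P(|R_\theta|>\tau)\le2\alpha$ and $P(|R_\theta|\ge\tau)\ge\alpha/2$. By Chebyshev's inequality,
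$$\tau\le\sqrt{2/\alpha}\,(\sigma+\delta_\theta).\tag{A.1}$$

*The bias.* The variable $e=f^*-f_\theta$ is symmetric and independent of $\epsilon$. Therefore $P(|\epsilon|+|e|>\tau)\le2P(|R_\theta|>\tau)\le4\alpha$. Also $P([\epsilon]_\tau\ell_\xi)=0$, and
$$\big|[\epsilon+e]_\tau-[\epsilon]_\tau-e\big|\le|e|\,\mathbf 1\{|\epsilon|+|e|>\tau\}.$$
Hölder's inequality gives $|P([R_\theta]_\tau\ell_\xi)-P(e\ell_\xi)|\le C\sqrt\alpha\,\delta_\theta$.

*The fluctuation.* In view of (A.1), it remains to prove
$$\sup|(P_n-P)F|\le C/\sqrt N,\tag{A.2}$$
where $F=t^{-1}[R_\theta]_t\,\ell_\xi$ and the supremum is over $\theta$, $\xi$ and $t>0$. Note that $|F|\le|\ell_\xi|$. Choose $M=2^J\in[N^{1/5}/2,N^{1/5}]$.

Let $I_0=[0,1]$ and $I_j=(2^{j-1},2^j]$ for $1\le j\le J$. For $a\in I_j$, the sets $\{\pm F>a\}$ have probability at most $\nu_j=\min\{1,C2^{-4j}\}$. Apply (V2) with $Q=C(j+1)KL$, which is allowed because $(J+1)2^{4J}\le cN$. The deviations of these sets are at most $C2^{-2j}\sqrt{(j+1)/N}$. Integrating over $a$ gives
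$$|(P_n-P)[F]_M|\le C\sum_{j\ge0}2^{-j}\sqrt{(j+1)/N}\le C/\sqrt N .$$
All uses of (V2) together fail with probability at most $e^{-L}/2$.

The remainder satisfies $|F-[F]_M|\le(|\ell_\xi|-M)_+$, whose mean is at most $CM^{-3}\le C/\sqrt N$. Let $q=\max\{2,\min\{L,n^{1/3}\}\}$. Symmetrization, the contraction principle [20, Theorem 4.12] and the symmetry of $\Phi$ give
$$\Big\|\sup_\xi\big|(P_n-P)(|\ell_\xi|-M)_+\big|\Big\|_{L^q}\le4\big\|\,\|P_n\Phi\|_\star\big\|_{L^q}.$$

To bound the right side, fix $k$ and write $x=z\beta+x^\perp$ with $\beta=b_k^0/\|b_k^0\|$. Then
$$\phi_k=3\|b_k^0\|^2\{(z^2-1)x^\perp+(z^3-3z)\beta\}.$$
Given $|z_1|,\dots,|z_n|$, the vector $P_n\phi_k$ is centered sub-Gaussian with variance proxy $Cn^{-1}P_n(1+z^6)$. The $\ell_6$ norm is 1-Lipschitz, so Gaussian concentration gives
$$\|(P_nz^6)^{1/2}\|_{L^q}\le C(1+q^{3/2}/\sqrt n)\le C.$$
A net of the $2d$-sparse unit vectors now yields $\big\|\,\|P_n\phi_k\|_{(2d)}\big\|_{L^q}\le C\sqrt{L/n}$. Likewise $\big\|\,\|P_nx\|_{(2Kd)}\big\|_{L^q}\le C\sqrt{KL/n}$. By Minkowski's inequality in $L^{q/2}$, we get $\big\|\,\|P_n\Phi\|_\star\big\|_{L^q}\le C/\sqrt N$. Markov's inequality completes (A.2), with failure probability at most $e^{-q}/2$. ∎

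### A.2 Proof of Lemma 2

Let $N=n/Q$, $\tau=aN^{1/4}$ and $X=[Y]_\tau Z$. The bias is at most $\mathbb E|Y^3Z|/\tau^2\le Ca/\sqrt N$. For integers $q\ge2$, Cauchy–Schwarz gives
$$\mathbb E|X|^q\le\|YZ\|_{L^4}^2\|\tau Z\|_{L^{2q}}^{q-2}\le Cq!\,a^2(Ca\sqrt N)^{q-2}.$$
By Bernstein's inequality and a union bound, all deviations are at most $Ca\sqrt{Q/n}+Ca\sqrt N\,Q/n\le Ca/\sqrt N$. ∎

### A.3 Proof of Lemma 3

Cauchy–Schwarz in each row gives
$$\|B^*_Sw\|^2\le\sum_{j\in S}\omega_j^2\sum_{k:B^*_{jk}\ne0}w_k^2=\sum_kw_k^2\sum_{j\in S\cap\operatorname{supp}b^*_k}\omega_j^2 .$$
This proves the first claim. Applying it to $S\setminus S_t$ yields $\|B_S^*\|\le1/(4\kappa)+\|v_S\|_{(s)}/t$ for every $S$, which proves the second. ∎

### A.4 Proof of Lemma 4

*Whitening.* By semidefinite programming, find $u$ with
$$\|u\|\le5\kappa\sqrt K,\qquad (32\kappa^2)^{-1}I\preceq\hat M:=\hat{\mathcal C}(u)\preceq2\kappa^2I.$$
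On this ball, $\hat M$ is within $C\varepsilon/\sqrt K$ of $M=A\operatorname{diag}(A^\top u)A^\top$. In particular, $u=A^{-\top}\mathbf 1$ is feasible with constant slack.

For any feasible $u$, the numbers $t_k=a_k^\top u$ lie in $[c,C]$, because $\operatorname{diag}(t)=A^{-1}MA^{-\top}$. The vectors $o_k=\sqrt{t_k}M^{-1/2}a_k$ are orthonormal. Moreover $\|\hat M^{\pm1/2}-M^{\pm1/2}\|\le C\varepsilon/\sqrt K$. Multiplying $\hat{\mathcal C}$ by $\hat M^{-1/2}$ in each mode therefore gives a tensor $\mathcal D$ with
$$\Big\|\mathcal D-\sum_k\lambda_ko_k^{\otimes3}\Big\|\le C\varepsilon/\sqrt K,\qquad \lambda_k=t_k^{-3/2}\in[\lambda_-,\lambda_+].$$
The bounds $\lambda_\pm>0$ depend only on $\kappa$.

*Rounding.* Draw $g\sim N(0,I_K)$. Let $w$ be the top eigenvector of $\mathcal D(g)$, and let $\hat o$ be the top eigenvector of $\mathcal D(w)$. Sign each vector so that the cubic form of $\mathcal D$ is nonnegative on it. Accept $\hat o$ if the top eigengap of $\mathcal D(w)$ is at least $\lambda_-/2$; for $K=1$, always accept.

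The matrix $\mathcal D(w)$ is within $C\varepsilon/\sqrt K$ of a matrix that is diagonal in the basis $(o_k)$. By the Davis–Kahan theorem, every accepted $\hat o$ is within $C\varepsilon/\sqrt K$ of some $o_k$.

Conversely, fix $k$ and put $a=2\sqrt{\log2K}$. With probability at least $(2K)^{-C}$,
$$\max_{l\ne k}|o_l^\top g|\le a,\qquad o_k^\top g\ge(1+\lambda_+a)/\lambda_-,\qquad\|g\|\le C\sqrt K .$$
On this event, $\mathcal D(g)$ is within $C\varepsilon$ of a matrix with top eigenvector $o_k$ and eigengap at least 1. So $\|w-o_k\|\le C\varepsilon$, and $\hat o$ is accepted and close to $o_k$.

Thus $(2K)^CL$ draws find every $o_k$ with the stated probability. Keep a maximal set of accepted vectors at mutual distance at least 1, and return
$$\hat a_k=\mathcal D(\hat o_k,\hat o_k,\hat o_k)^{1/3}\hat M^{1/2}\hat o_k .$$
Since $a_k=\lambda_k^{1/3}M^{1/2}o_k$, each column has error at most $C\varepsilon/\sqrt K$. ∎

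## B Proofs of the Main Results

### B.1 Proof of the claims in Remark 1

For $B=(\beta_1,\dots,\beta_K)$ with unit columns,
$$\|J_BH\|_F^2=3\sum_{k,l}(\beta_k^\top\beta_l)^2h_k^\top h_l+6\sum_{k,l}(\beta_k^\top\beta_l)(\beta_k^\top h_l)(\beta_l^\top h_k).$$
The terms with $k=l$ contribute between $3\|H\|_F^2$ and $9\|H\|_F^2$. The others contribute at most $\{3K\Gamma^2+6\Gamma(1+K\Gamma)\}\|H\|_F^2$ in absolute value. This is at most $2\|H\|_F^2$ when $\Gamma\le1/(5\sqrt K)$. The weights only multiply $h_k$ by $\eta_k^{2/3}$, so the first claim follows.

Under Condition 2, choose $M$ with $Mb_k^*=e_k$ and $\|M\|,\|M^{-1}\|\le\kappa$. Then $M^{\otimes3}J_{B^*}H=J_{MB^*}(MH)$, which reduces the second claim to the case $\Gamma=0$. ∎

### B.2 Proof of Theorem 1

Put $\Delta=\sigma\sqrt{KL/n}$, $e_B=\|B-B^*\|_F$ and $e_u=\|u-u^*\|$. Take
$$\mu=1/(24\kappa^2),\qquad\gamma=1/(64\kappa^4),\qquad d=\lceil1+\gamma^{-2}\rceil s.$$
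For matrices with columns of norm at most $2\kappa$,
$$\|(J_B-J_{B'})H\|_F\le C\sum_k\|b_k-b_k'\|\|h_k\|\le C\|B-B'\|_F\|H\|_F .$$
So for small $r$, the singular values of $J_0=J_{B^0}$ lie in $[1/(2\kappa),2\kappa]$. All iterates have $e_B\le5r$, and hence
$$\|T(B)-T^*-J_0(B-B^*)\|_F\le Cre_B,\qquad\delta_\theta\le C(e_B+e_u).\tag{B.1}$$

By Hermite orthogonality, $\bar g=(\bar g_B,\bar g_u)=\big(6J_0^\top(T^*-T(B)),\ u^*-u\big)$. The eigenvalues of $I-6\mu J_0^\top J_0$ lie in $[0,1-4\gamma]$. For small $r$, (B.1) then gives
$$\|B+\mu\bar g_B-B^*\|_F\le(1-3\gamma)e_B.$$

In Lemma 1, choose $\alpha$ small and then $n/(KL)$ large. At every iterate,
$$E:=\|g-\bar g\|_\star\le\tfrac\gamma8(e_B+e_u)+C\Delta .$$
By (2.1), the proposed updates satisfy
$$e_B^+\le(1+\gamma)\{(1-3\gamma)e_B+\mu E\}\le(1-2\gamma)e_B+2E,\qquad e_u^+\le2E .$$
Since $\|u^*\|\le3\kappa^3K$, the second inequality shows that Step 4 ends with $e_u\le r+C\Delta$. In Step 5,
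$$e_B^++e_u^+\le(1-\gamma)(e_B+e_u)+C\Delta .$$
If no earlier update was discarded, the $t$-th proposal therefore has $e_B+e_u\le2r(1-\gamma)^t+C_1\Delta$.

If $C_1\Delta\le r$, every proposal is within $4r$ of $B^0$, so none is discarded. If $C_1\Delta>r$, then $e_B\le5r\le5C_1\Delta$ throughout. In both cases the bound on $e_B$ holds, and (B.1) transfers it to the tensor. ∎

### B.3 Proof of Theorem 2

Let $\varepsilon$ be a small constant depending on $\kappa$ and $r$. Since $\|T^*\|_F$ and $\|v\|$ are at most $\kappa^3\sqrt K$, we have $\|y\|_{L^{16}}\le C\sqrt\Lambda$. Each estimation error below follows from Lemma 2, applied conditionally on the earlier batches to a $1/4$-net of the relevant unit vectors. Together with Lemma 4, the failure probabilities sum to at most $e^{-L}$.

*Moments.* First,
$$\|\tilde v-v\|_{(s)}\le t_1:=C\sqrt{\Lambda L/n}.$$
By (2.1), the vector $e=3(v-\mathcal H_{2Ks}(\tilde v))$ has $\|e\|\le6\sqrt{3K}\,t_1\le\varepsilon$. We have $\bar y=F+e^\top x+\epsilon$, where $F=\langle T^*,\mathcal S_3\rangle$.

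Let $G=B^{*\top}B^*$. Gaussian integration by parts and Hermite orthogonality give
$$\mathbb E[F^2\mathcal S_2]=2\mathbb E[\nabla F\nabla F^\top]=36B^*(G*G)B^{*\top},\qquad\mathbb E[F(e^\top x)\mathcal S_2]=6T^*(e).$$
Consequently
$$M:=\mathbb E[\bar y^2\mathcal S_2]=B^*\Omega B^{*\top}+2ee^\top,\qquad\Omega=36\,G*G+12\operatorname{diag}(B^{*\top}e).$$
The Schur product theorem gives $G*G\succeq\kappa^{-4}I$, so $\Omega\succeq\kappa^{-4}I$ for small $\varepsilon$. Thus $h=\operatorname{diag}M$ is $3Ks$-sparse and $h_j\ge\kappa^{-4}\omega_j^2$. Its estimate satisfies
$$\|\tilde h-h\|_{(s)}\le t_2:=C\Lambda\sqrt{L/n}.$$

*Screening.* We claim that $\|B^*_{S^c}\|\le1/(2\kappa)$. This is trivial if $S=[p]$. Otherwise, the $2Ks$ largest entries of $\tilde v$ include at least $s$ zeros of $v$. Hence $\|\tilde v_{S^c}\|_{(s)}\le t_1$ and $\|v_{S^c}\|_{(s)}\le2t_1$. In the same way, $\|h_{S^c}\|_{(s)}\le2t_2$.

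If $n\ge C\Lambda L/\rho^2$, then $2t_1<\rho$, and the claim follows from the definition of $\rho$. If $n\ge C\Lambda^2sL$, Lemma 3 gives
$$\|B^*_{S^c}\|^2\le2\kappa^4\sqrt s\,t_2\le1/(4\kappa^2).$$
So in all cases $B_S^*$ has least singular value at least $1/(2\kappa)$.

*Compression.* Either $|S|\le6Ks$, or $S=[p]$ and $n\ge C\Lambda^2p$. Since $L\le p$, in both cases
$$\|\tilde M-B_S^*\Omega B_S^{*\top}\|\le C\Lambda\sqrt{(|S|+L)/n}+2\varepsilon^2\le C\varepsilon .$$
The matrix $B_S^*\Omega B_S^{*\top}$ has rank $K$, and its nonzero eigenvalues are at least $c$. The Davis–Kahan theorem gives $\|(I-UU^\top)B_S^*\|\le C\varepsilon$. Therefore $A=U^\top B^*=U^\top B_S^*$ has singular values in $[1/(4\kappa),\kappa]$.

We have $\mathbb E[y\mathcal S_3(U^\top x)]=6T(A)$. Let $N=n/Q\ge CK^2$. Then $\mathbb P(\|U^\top x\|>N^{1/4})\le e^{-\sqrt N/8}$, so the indicator in $\hat{\mathcal C}$ causes a bias of at most $C\sqrt{\Lambda/N}$ in spectral norm. For unit $a,b,c$ and $\|\zeta\|\le N^{1/4}$,
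$$|\mathcal S_3(\zeta)(a,b,c)|\le N^{1/4}(|b^\top\zeta||c^\top\zeta|+3).$$
Lemma 2 thus applies and gives $\|\hat{\mathcal C}-T(A)\|\le C\sqrt{\Lambda Q/n}\le\varepsilon/K$. By Lemma 4, $\|\hat A-A\|_F\le C\varepsilon$.

*Lifting.* We have $\|W\|\le C$, and $\Xi=B^{*\top}W=A^\top\hat A^{-\top}$ satisfies $\|\Xi-I\|_F\le C\varepsilon$. The vectors $T^*(w_k,w_k,\cdot)$ are the columns of $B^*(\Xi*\Xi)$, which is within $C\varepsilon$ of $B^*$ in Frobenius norm. Since $\mathbb E[y\mathcal S_3(x)]=6T^*$, Lemma 2 gives
$$\|\tilde b_k-T^*(w_k,w_k,\cdot)\|_{(3s)}\le C\sqrt{\Lambda Q/n}\qquad\text{for all }k.$$
By (2.1), $\|B^0-B^*\|_F\le C\varepsilon+C\sqrt{K\Lambda Q/n}\le r$. ∎

### B.4 Proof of Theorem 3

The error bound combines Theorems 1 and 2 with Remark 1. When $K=O(s)$ and $\sigma^2=O(K)$, the right side of (4.1) is at most $CK^3L+C\min\{KL/\rho^2,K^2sL\}$. This proves (a).

In case (b), $|v_j|=\sum_k\|b_k^*\|^2|B^*_{jk}|\ge\kappa^{-2}\omega_j$. Lemma 3 gives $\rho\ge c$.

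For (c), draw $\eta$ uniformly from $[1,2]^K$. For every unit vector $a$, the density of $a^\top\eta$ is at most $\sqrt2$ [21]. The norm $\omega_j$ is within a factor 2 of the norm of row $j$ of $(\beta_1,\dots,\beta_K)$. Hence $\mathbb P(j\in S_t)\le Ct$ and $\mathbb E\|B^*_{S_t}\|_F^2\le CKt$. Take $t=c\delta/K$. By Markov's inequality and Lemma 3, $\rho\ge c\delta/K$ outside a set of volume at most $\delta$. ∎

### B.5 Proof of Theorem 4

Let $\delta_T=\|f^*-f_T\|_{L^2}$ and $\Delta=\sigma\sqrt{KL/n}$. The variable $W_j(T,A)$ has mean $\mathbb E[(f^*-f_T)f_A]$. By hypercontractivity, its variance is at most $C(\sigma+\delta_T)^2\|f_A\|_{L^2}^2m/n$. It deviates from its mean by more than three standard deviations with probability at most $1/9$.

By (V1), the events $\{|W_j(T,A)-a|>t\}$, viewed as sets of blocks, have VC dimension $O(KL)$. Apply (V2) to the $m$ blocks, with $m/(KL)$ a large constant. With probability at least $1-e^{-KL}$, for every $T$ and $A$, fewer than half of the blocks deviate that much. For $n\ge CKL$ this gives
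$$\big|\operatorname{median}_jW_j(T,A)-\mathbb E[(f^*-f_T)f_A]\big|\le(\delta_T/2+C\Delta)\|f_A\|_{L^2}.$$
Thus $\Psi(T^*)\le C\Delta$. Taking $A=T^*-T$ gives $\Psi(T)\ge\delta_T/2-C\Delta$. Since $\delta_T^2\ge6\|T-T^*\|_F^2$, every minimizing sequence is bounded, and its limit points are within $C\Delta$ of $T^*$. ∎

### B.6 Proof of Theorem 5

Take $K$ disjoint blocks of $p'=\lfloor p/K\rfloor$ coordinates. Since $p\ge K^2s$, we have $s\log(ep'/s)\ge cL$. The standard sparse packing gives, in each block, at least $\max\{2,e^{cL}\}$ unit $s$-sparse vectors at mutual distance at least $c$. By the Gilbert–Varshamov bound, there are at least $e^{c_1KL}$ choices of one vector per block, any two of which differ in at least $K/8$ blocks.

The resulting tensors $\lambda\sum_k\beta_k^{\otimes3}$ have squared distances at least $cK\lambda^2$, and each gives $\mathbb Ey^2=15K\lambda^2+\sigma^2$. The Gaussian law maximizes entropy at a given variance. So the mutual information between a uniformly chosen tensor and the data is at most $\frac n2\log(1+15K\lambda^2/\sigma^2)$. Choose $\lambda$ to make this equal to $c_1KL/4$, and apply Fano's inequality. ∎

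### B.7 Proof of Theorem 6

*The prior.* Let $q=\lfloor(s-1)/(K-1)\rfloor$ and $m=\binom K2q$. Then $Kq\ge s/2$ and $m\le Ks/2$. Work first in $\mathbb R^{1+m}$ with $x=(z,\xi)$, and assign $q$ coordinates of $\xi$ to each pair $k<l$. On those coordinates, set $\beta_k=(Kq)^{-1/2}$, $\beta_l=-(Kq)^{-1/2}$, and all other directions to zero. Give every $\beta_k$ first coordinate $K^{-1/2}$.

The $\beta_k$ are orthonormal and $s$-sparse, and they sum to $\sqrt Ke_1$. Put $\eta_k=1+\vartheta k/K$. The prior places the coordinates of $\xi$ in $\{2,\dots,p\}$ by a uniformly random injection $\pi$.

A coordinate $j$ of the pair $\{k,l\}$ has $\omega_j^2\le4/(Kq)$ and $|v_j|\ge\vartheta|k-l|\omega_j/(2K)$. For $t=\vartheta/2000$, the set $S_t$ therefore involves only pairs with $|k-l|<K/1000$. Lemma 3 gives $\|B^*_{S_t}\|^2\le0.008<1/64$, and hence $\rho\ge c\vartheta$.

*Hermite coefficients.* Let $Y=(z,y)$. Let $h_\gamma$ be the orthonormal Hermite polynomials on $\mathbb R^m$, and put $c_\gamma(Y)=\mathbb E[h_\gamma(\xi)\mid Y]$. We claim
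$$\mathbb Ec_\gamma^2\le\begin{cases}C\vartheta^2/(Ks),&|\gamma|=1,\\ C/(K^2s^2),&|\gamma|=2,\\ K^{-1}(Cd/s)^d,&|\gamma|=d\ge3.\end{cases}\tag{B.2}$$
The variables $\zeta_k=\beta_k^\top x$ are i.i.d. standard normal, with $z=K^{-1/2}\sum_k\zeta_k$ and $f^*=\sum_k\eta_k\zeta_k^3$. For a coordinate $j$ of the pair $k<l$, the variable $\bar\xi_j=\mathbb E[\xi_j\mid\zeta]=(\zeta_k-\zeta_l)/\sqrt{Kq}$ has variance at most $4/s$.

For degree one, condition also on the unordered pair $\{\zeta_k,\zeta_l\}$ and on the other $\zeta$'s. This can only increase the second moment of the conditional mean. The sign $\varsigma$ of $\zeta_k-\zeta_l$ is then uniform and is observed only through $\varsigma a+\epsilon/\sqrt K$, where
$$a=(\eta_k-\eta_l)|\zeta_k^3-\zeta_l^3|/(2\sqrt K).$$
Its posterior mean is $\tanh\{a(\varsigma a+\epsilon/\sqrt K)\}$. This has conditional second moment at most $\min\{1,a^2+a^4\}\le2a^2$. So $\mathbb Ec_\gamma^2\le2\mathbb E[\bar\xi_j^2a^2]\le C\vartheta^2/(Ks)$.

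For higher degrees we bound $\mathbb E[h_\gamma g(Y)]$ over smooth, compactly supported $g$ with $\mathbb Eg(Y)^2\le1$. Let $g'$ and $g''$ denote derivatives in $y$. Integration by parts in $\epsilon$ gives, for every polynomial $R(x)$,
$$|\mathbb ERg'|\le\|R\|_{L^2}/\sqrt K,\qquad|\mathbb ERg''|\le\sqrt2\,\|R\|_{L^2}/K.\tag{B.3}$$
Each coordinate of $\xi$ lies in two supports. So $\|\partial_jf^*\|_{L^4}\le C/\sqrt s$, and $\partial_j\partial_{j'}f^*$ is a combination of at most two $\zeta_k$ with coefficients $O(1/s)$.

For degree two, integration by parts in $\xi$ gives
$$\sqrt{\gamma!}\,\mathbb E[h_\gamma g]=\mathbb E[(\partial_j\partial_{j'}f^*)g']+\mathbb E[(\partial_jf^*)(\partial_{j'}f^*)g''].$$
The second term is $O(1/(Ks))$ by (B.3). For the first, one more integration by parts in $\xi$ gives
$$\mathbb E[\zeta_kg']=K^{-1/2}\mathbb E[zg']+3\,\mathbb E\Big[\sum_l\eta_l(\delta_{kl}-K^{-1})\zeta_l^2\,g''\Big].$$
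This is $O(1/K)$ by (B.3), so the first term is also $O(1/(Ks))$.

For degree $d\ge3$, choose $j$ with $\gamma_j>0$ and integrate by parts once:
$$\sqrt{\gamma_j}\,\mathbb E[h_\gamma g]=\mathbb E[V(\partial_jf^*)g'],\qquad V=\mathbb E[h_{\gamma-e_j}(\xi)\mid\zeta].$$
Up to a factor of at most one, $V$ is a Wick product of $d-1$ of the variables $\bar\xi_i$ [17]. Hence $\mathbb EV^2\le(d-1)!\,(4/s)^{d-1}$. Hypercontractivity and (B.3) complete the proof of (B.2).

*Proof of (a).* Expand $F$ in Hermite polynomials $h_\alpha$ of the $n\times(p-1)$ array of resampled coordinates. The labels $\mathbf Y=(Y_1,\dots,Y_n)$ have the same law under both hypotheses and are independent of $\pi$. By Cauchy–Schwarz,
$$(\mathbb E_1F-\mathbb E_0F)^2\le\operatorname{Var}_0(F)\sum_{1\le|\alpha|\le D}\mathbb Ea_\alpha^2,\qquad a_\alpha=\mathbb E_1[h_\alpha\mid\mathbf Y].$$

Suppose $\alpha$ uses $r$ columns. The event $E_\alpha$ that all of them lie in the image of $\pi$ has probability at most $(m/(p-1))^r$. Since $a_\alpha=\mathbb E_\pi[\mathbf 1_{E_\alpha}\prod_ic_{\alpha_i\circ\pi}(Y_i)]$, Cauchy–Schwarz gives
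$$\mathbb Ea_\alpha^2\le\Big(\frac m{p-1}\Big)^r\,\mathbb E_\pi\Big[\mathbf 1_{E_\alpha}\prod_i\mathbb Ec^2_{\alpha_i\circ\pi}\Big].$$
Sum over $\alpha$ for each $\pi$, grouping terms by the set $J\subseteq[m]$ of coordinates used:
$$\sum_\alpha\mathbb Ea_\alpha^2\le\sum_{1\le|J|\le D}\Big(\frac m{p-1}\Big)^{|J|}(1+\Sigma_J)^n,\qquad\Sigma_J=\sum_{\gamma\in\mathbb N^J,\ 1\le|\gamma|\le D}\mathbb Ec_\gamma^2 .$$
There are at most $D^d$ indices of degree $d$ on $J$. By (B.2), $D\le c\sqrt s$ and $K\le s$,
$$\Sigma_J\le\frac{CD\vartheta^2}{Ks}+\frac{CD^2}{K^2s^2}+\frac1K\sum_{d\ge3}\Big(\frac{CD^2}s\Big)^d\le CD^6\Big(\frac{\vartheta^2}{Ks}+\frac1{K^2s^2}\Big)\le\frac1n .$$
Therefore $\sum_\alpha\mathbb Ea_\alpha^2\le e\big(e^{m^2/(p-1)}-1\big)\le2K^2s^2/p$.

*Proof of (b).* Symmetrize $\hat T$, set its $(1,1,1)$ entry to zero, and scale the result to a tensor $A$ of unit Frobenius norm. Since $T^*_{111}\le\|T^*\|_F/K$ and $K\ge2$, an accurate estimate gives
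$$\langle A,T^*\rangle\ge\tfrac{\sqrt3-1}2\|T^*\|_F\ge\sqrt K/3 .$$
On a fresh observation, $y\langle A,\mathcal S_3(x)\rangle$ has mean at least $2\sqrt K$ under $\mathbb P_1$ and mean zero under $\mathbb P_0$. Its variance is $O(K)$ under both. By Chebyshev's inequality, comparing an average of $O(1)$ such terms with $\sqrt K$ gives the required test. ∎
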